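\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bir}{\mathrm{Bir}}

\title[The ordinal of plane dynamical degrees]{The ordinal of plane dynamical degrees:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical degree, Cremona group, ordinals}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Bot's theorem that the dynamical degrees of the birational maps of the projective plane form a set of order type $\omega^\omega$. The proof works over every infinite field.
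\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective surface over a field $\kk$, with an ample divisor $H$. The dynamical degree of a birational self-map $f$ of $X$ is
\[
\lambda(f)=\lim_{n\to\infty}\bigl(H\cdot (f^n)_*H\bigr)^{1/n}.
\]
It is unchanged by birational conjugation and by extension of the field (see \cite{DF,BC}), and on $\PP^2$ it equals $\lim(\deg f^n)^{1/n}$. Write $\Lambda(\Bir_\kk(X))\subset\R$ for the set of its values. Blanc and Cantat \cite{BC} proved that this set is well ordered, and that it is discrete unless $X$ is geometrically rational. In the geometrically rational case its order type was studied by Bot \cite[Theorem~1.1]{Bot}, who proved the following theorem with ``$\kk$ contains the real algebraic numbers'' in place of ``$\kk$ is infinite''.

\begin{theorem}\label{thm:main}
Let $X$ be a geometrically rational projective surface over a field $\kk$. Then $\Lambda(\Bir_\kk(X))$ is well ordered, of order type at most $\omega^\omega$. If $\kk$ is infinite and $X$ is rational over $\kk$, the order type is exactly $\omega^\omega$.
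\end{theorem}

Most of the work in \cite{Bot} goes into the lower bound. There one computes the characteristic polynomials of certain elements of Weyl groups and analyses their largest roots. These roots are then realised by surface automorphisms, either through a theorem of Uehara \cite{Ueh} or through a construction on a cuspidal cubic. We replace all of this by one family of maps, given by a formula.

\begin{theorem}\label{thm:maps}
Let $m\geq0$ and $\ell_1,\dots,\ell_m\geq1$ be integers. Let $\theta,a_1,\dots,a_m\in\kk^*$ be such that the elements $\theta^ja_i$, for $1\leq i\leq m$ and $0\leq j\leq \ell_i$, are pairwise distinct. Put
\[
f(x,y)=\bigl(\theta x+yR(x),\;yR(x)\bigr),\qquad R(x)=x\prod_{i=1}^m\frac{x-a_i}{x-\theta^{\ell_i}a_i}.
\]
Then $f$ is birational, and $\lambda(f)$ is the unique solution $\lambda>1$ of $\lambda+\lambda^{-\ell_1}+\dots+\lambda^{-\ell_m}=m+2$.
\end{theorem}

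Using orbit lengths of a de Jonqui\`eres map as independent parameters is Bot's idea, building on McMullen \cite{McM} and Diller \cite{Dil}. The simplification comes from not asking for an automorphism. The orbits then lie on the invariant line $y=0$ and can be prescribed freely. We find the degrees by counting zeros and poles along a generic line, which is the method of Halburd \cite{Hal}. The resulting recursion has positive coefficients, so the dynamical degrees are ordered lexicographically, as in Parry's theory of $\beta$-expansions \cite{Par}.

The upper bound in \cite{Bot} rests on Xie's semicontinuity theorem \cite{Xie} and on the well ordering theorem of \cite{BC}. We use neither, and argue by linear algebra in the infinite Weyl group. Proposition~\ref{prop:conj} is a numerical counterpart of \cite[Theorem~C]{BC}, and shares with it the strategy of reducing degrees by quadratic involutions. Proposition~\ref{prop:mono} says that the dynamical degree is monotone in the orbit lengths. Such statements go back to Bedford and Kim \cite{BK}, and Kim \cite[Theorem~B]{Kim} has one for all complex plane Cremona maps. Both propositions are proved here in full.

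Section~\ref{sec:above} contains the upper bound. Section~\ref{sec:series} orders the roots of some power series, and Section~\ref{sec:below} proves Theorem~\ref{thm:maps} and the lower bound. The last two sections do not depend on Section~\ref{sec:above}.

\section{Bounding the ordinal from above}\label{sec:above}

We begin with two standard facts on order types (compare \cite{dJP}).

\begin{lemma}\label{lem:ord}
Let $r\geq0$ be an integer.
\begin{enumerate}[\rm(i)]
\item A finite union of well ordered subsets of $\R$ of type $<\omega^r$ is well ordered of type $<\omega^r$.
\item If $S\subset\N^r$ and $\varphi\colon S\to\R$ is non-decreasing for the product order, then $\varphi(S)$ is well ordered of type $\leq\omega^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear for $r=0$, and we use induction.

(i) The union has no infinite decreasing sequence. It remains to see that if finitely many subsets cover $\omega^r$, then one of them has type $\omega^r$. Cut $\omega^r$ into $\omega$ consecutive blocks of type $\omega^{r-1}$. Each block meets one of the subsets in a set of type $\omega^{r-1}$, and some subset serves for infinitely many blocks.

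(ii) Fix $s\in S$. If $\varphi(s')<\varphi(s)$, then $s'_i<s_i$ for some $i$, so $s'$ lies in one of finitely many copies of $\N^{r-1}$. By induction and (i), the values below $\varphi(s)$ form a well ordered set of type $<\omega^r$. As $s$ is arbitrary, the claim follows.
\end{proof}

\subsection{The infinite Weyl group}

Let $B$ be an infinite set. Let $V$ be the real vector space with orthogonal basis $e_0$, $(e_p)_{p\in B}$, where $e_0^2=1$ and $e_p^2=-1$. The vector $x=he_0-\sum a_pe_p$ has \emph{degree} $h=x\cdot e_0$ and \emph{multiplicities} $a_p=x\cdot e_p$, and we set $\kappa(x)=3h-\sum a_p$. The group $W$ is generated by all permutations of $B$ and by the reflections
\[
x\mapsto x+(x\cdot\alpha)\alpha,\qquad \alpha=e_0-e_p-e_{p'}-e_{p''},\quad p,p',p''\text{ distinct}.
\]
It preserves the product, the linear form $\kappa$, and the lattice of integral vectors. Put $\deg w=e_0\cdot we_0=\deg w^{-1}$. We need two classical facts; see \cite[\S5]{BC} and \cite[\S2.2]{BF}.

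\begin{enumerate}[(F1)]
\item If $\kk$ is algebraically closed and $B$ is the set of proper and infinitely near points of $\PP^2$, the action on divisor classes gives a degree-preserving homomorphism $\Bir_\kk(\PP^2)\to W$.
\item For $w\in W$, the vector $we_0$ has degree $\geq1$ and non-negative multiplicities.
\end{enumerate}

Fact (F1) follows from the Noether--Castelnuovo theorem. Fact (F2) can be checked in the Coxeter groups $W(E_n)$, $n\geq4$. There $e_0$ and $e_n$ lie in the closed fundamental chamber, so the group moves them by non-negative combinations of simple roots, and these have non-negative degree.

Let $P$ be the convex cone of all $x\in V$ with $x^2\geq0$ and $x\cdot e_0>0$. By (F2) it is preserved by $W$. For $c,x,y\in P$ with $c^2>0$ we have
\begin{equation}\label{eq:CS}
0\leq c^2\,(x\cdot y)\leq 2\,(c\cdot x)(c\cdot y),
\end{equation}
and $x\cdot y=0$ only if $x$ and $y$ are proportional and isotropic. This is the Cauchy--Schwarz inequality in the negative definite space $c^\perp$, applied to the projections of $x$ and $y$. Taking $c=e_0$ gives $\deg(ww')\leq2\deg w\deg w'$. Hence $\lambda(w)=\lim(\deg w^n)^{1/n}$ exists and is invariant under conjugation.

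\subsection{Reduction to bounded degree}

\begin{lemma}\label{lem:move}
If $\lambda(w)>1$ and $u\in P$ is integral, then $u\cdot wu\geq1$.
\end{lemma}

\begin{proof}
Otherwise $u\cdot wu=0$, so $u^2=0$ and $wu$ is a positive multiple of $u$. As $w$ preserves the lattice, $wu=u$. On $u^\perp$, the formula $\|x\|=\sqrt{-x^2}$ defines a $w$-invariant seminorm, and $we_0-e_0\in u^\perp$. The triangle inequality gives
\[
2\deg w^n-2=\|w^ne_0-e_0\|^2\leq n^2\|we_0-e_0\|^2,
\]
which contradicts $\lambda(w)>1$.
\end{proof}

\begin{proposition}\label{prop:conj}
Every $w\in W$ with $\lambda(w)>1$ is conjugate in $W$ to an element of degree at most $3600\,(\lambda(w)+4)^2$.
\end{proposition}

\begin{proof}
Put $M=\lambda(w)+4$ and $d_n=\deg w^n$. Let $N\geq1$ be minimal with $d_{N+1}\leq(\lambda(w)+1)d_N$, so that $d_0\leq d_1\leq\dots\leq d_N$. The vector $c=e_0+w^Ne_0$ has $c^2=2+2d_N$ and
\[
c\cdot wc=2d_1+d_{N-1}+d_{N+1}\leq Md_N\leq Mc^2/2.
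\]
Applying \eqref{eq:CS} to $w^{-1}c$ and $x$, we obtain
\begin{equation}\label{eq:M}
c\cdot wx\leq M\,(c\cdot x)\qquad\text{for all }x\in P.
\end{equation}

Choose $g\in W$ minimising the positive integer $gc\cdot e_0$, and replace $(w,c)$ by $(gwg^{-1},gc)$. This preserves \eqref{eq:M}. By (F2) we may write $c=he_0-\sum_{j\geq1}a_je_j$ with $a_1\geq a_2\geq\dots\geq0$, where $e_1,e_2,\dots$ are distinct vectors among the $e_p$. No reflection lowers the degree of $c$, and $\kappa(c)=6$. Thus
\[
a_1+a_2+a_3\leq h,\qquad \textstyle\sum_j a_j\leq3h .
\]
Set $u_0=e_0$, $u_1=e_0-e_1$, $u_2=2e_0-e_1-e_2$, and $u_j=3e_0-e_1-\dots-e_j$ for $j\geq3$. Then $c=\sum t_ju_j$, with non-negative coefficients $t_0=h-a_1-a_2-a_3$ and $t_j=a_j-a_{j+1}$ for $j\geq1$. Moreover
\[
t_0+\dots+t_9=h-(a_2+a_3)-a_{10}\geq h-\tfrac23h-\tfrac3{10}h=\tfrac1{30}h .
\]
For $j\geq10$ we have $c\cdot u_j\geq0$. For $j\leq9$ we have $u_j\in P$, so Lemma~\ref{lem:move}, \eqref{eq:CS} and \eqref{eq:M} give
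\[
c^2\leq c^2\,(u_j\cdot wu_j)\leq2M\,(c\cdot u_j)^2 .
\]
Therefore $c^2=\sum t_j\,(c\cdot u_j)\geq\frac h{30}\sqrt{c^2/(2M)}$, that is, $h^2\leq1800Mc^2$. Using \eqref{eq:CS} and \eqref{eq:M} once more, we get $\deg w=e_0\cdot we_0\leq2Mh^2/c^2\leq3600M^2$.
\end{proof}

\subsection{Elements of bounded degree}

Fix an integer $D\geq1$, put $r=3D$, and let $w\in W$ have degree at most $D$. The multiplicities of $w^{-1}e_0$ are non-negative integers with sum $3\deg w-3$, so they vanish outside some set $I\subset B$ of $r$ points. For $p\notin I$, the integral vector $we_p$ has degree $0$, square $-1$ and $\kappa(we_p)=1$. It is therefore a basis vector $e_{\sigma(p)}$. Let $J$ be the complement of the image of the injection $\sigma\colon B\setminus I\to B$. Passing to orthogonal complements, we see that $w$ maps the span of $e_0,(e_p)_{p\in I}$ onto the span of $e_0,(e_q)_{q\in J}$. In particular $|J|=r$.

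The \emph{chain} of $q\in J$ is the sequence $q,\sigma(q),\sigma^2(q),\dots$, stopped at its first point in $I$ if there is one. Since $\sigma$ is injective and misses $J$, the chains are disjoint and have no repeated points. Number $J=\{q_1,\dots,q_r\}$ and $I=\{p_1,\dots,p_r\}$ so that the chain of $q_i$ ends at $p_i$ whenever it is finite. If it is infinite, then $p_i$ lies on no chain.

\begin{definition}
Fix these choices for each $w$. The \emph{length} $\ell_i\in\N\cup\{\infty\}$ is the number of points in the chain of $q_i$. The \emph{shape} of $w$ consists of the set $\{i\mid\ell_i=\infty\}$ and the matrix of $w$ from the basis $(e_0,e_{p_1},\dots,e_{p_r})$ to the basis $(e_0,e_{q_1},\dots,e_{q_r})$.
\end{definition}

This matrix is integral and lies in $\mathrm O(1,r)$, so its entries are bounded in absolute value by the corner entry $\deg w\leq D$. Hence there are only finitely many shapes.

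\begin{proposition}\label{prop:mono}
If $w$ and $w'$ have the same shape and their lengths satisfy $\ell_i\leq\ell'_i$ for all $i$, then $\lambda(w)\leq\lambda(w')$.
\end{proposition}

\begin{proof}
We allow vectors with infinitely many non-zero multiplicities. The maps $w$ and $w'$ still act on these, and preserve their products with elements of $V$.

Let $0<z<1/\lambda(w')$. The sum $x'=\sum_{n\geq0}z^nw'^ne_0$ converges in each coordinate; call its degree $h$. Its multiplicities are non-negative and vanish off the chains of $w'$. The sum of their squares is at most $h^2$, because the partial sums lie in $P$. Since $x'=e_0+zw'x'$, the multiplicities along the $i$-th chain are $b_i,b_iz,b_iz^2,\dots$ for some $b_i\geq0$.

Define a vector $x$ of degree $h$, supported on the chains of $w$, as follows. Along the $i$-th chain it has multiplicities $b_i,b_iz,b_iz^2,\dots$, except that at the endpoint $p_i$ of a finite chain we put $b_iz^{\ell'_i-1}$. The multiplicities of $x$ form a subfamily of those of $x'$. By Cauchy--Schwarz, $x\cdot y\geq0$ for all $y\in P$.

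The coordinates of $x$ at $e_0,e_{p_i}$ equal those of $x'$ at $e_0,e_{p'_i}$, and the two matrices agree. So $zwx$, like $zw'x'$, has degree $h-1$ and multiplicities $b_i,b_iz,b_iz^2,\dots$ along the $i$-th chain. Thus
\[
x-zwx=e_0+\sum_{\ell_i<\infty}b_i\bigl(z^{\ell_i-1}-z^{\ell'_i-1}\bigr)e_{p_i},
\]
with non-negative coefficients on the right. Intersecting with $w^{-n}e_0$ and using (F2), we find
\[
x\cdot w^{-n}e_0-z\,(x\cdot w^{-n-1}e_0)\geq\deg w^n .
\]
Multiply by $z^n$ and sum over $n$. The left side telescopes, and $\sum_nz^n\deg w^n\leq x\cdot e_0=h$. Hence $\lambda(w)\leq1/z$, and we let $z$ tend to $1/\lambda(w')$.
\end{proof}

\begin{theorem}\label{thm:above}
The set $\lambda(W)$ is well ordered of type at most $\omega^\omega$. The same holds for $\Lambda(\Bir_\kk(X))$, for every geometrically rational projective surface $X$ over any field $\kk$.
\end{theorem}

\begin{proof}
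Fix an integer $T\geq1$ and put $D=3600(T+4)^2$. By Proposition~\ref{prop:conj}, every element of $\lambda(W)\cap[1,T]$ is attained in degree at most $D$. For a fixed shape, $\lambda(w)$ is a non-decreasing function of the finite lengths, by Proposition~\ref{prop:mono}. As there are finitely many shapes, Lemma~\ref{lem:ord} shows that $\lambda(W)\cap[1,T]$ is well ordered of type $<\omega^{3D+1}$. So $\lambda(W)$ is well ordered and all its proper initial segments have type $<\omega^\omega$. This proves the first claim. The second follows from (F1), because $\Lambda(\Bir_\kk(X))\subset\Lambda(\Bir_{\overline\kk}(\PP^2))$.
\end{proof}

\begin{remark}
If one is willing to quote \cite{Xie} and \cite{BC}, only Lemma~\ref{lem:ord}(i) is needed from this section. Work over $\overline\kk$. By Xie's theorem, the sets $\{\lambda\leq t\}$ are closed in the variety of plane Cremona maps of degree $d$. If $Z$ is an irreducible closed subset and $t\in\lambda(Z)$ is not the maximum, then $Z\cap\{\lambda\leq t\}$ has smaller dimension than $Z$. By induction, $\lambda(Z)$ has type at most $\omega^{\dim Z}+1$. This is the argument of \cite[\S2]{Bot}. The arXiv version of that paper then takes the union over all $d$. That step needs a justification, since every countable ordinal is an increasing union of finite sets. It is supplied by \cite[Theorem~C]{BC}: a map with $1<\lambda(f)\leq T$ is conjugate to one whose degree is bounded in terms of $T$.
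\end{remark}

\section{Order properties of auxiliary power series}\label{sec:series}

\begin{definition}
Let $\mathcal C$ be the set of non-increasing sequences of integers $c=(c_1,c_2,\dots)$ that are eventually equal to $1$. For $c\in\mathcal C$, the series $F_c(z)=\sum_{j\geq1}c_jz^j$ increases from $0$ to $\infty$ on $[0,1)$. We define $\lambda_c>1$ by $F_c(1/\lambda_c)=1$.
\end{definition}

\begin{proposition}\label{prop:lex}
The set $\{\lambda_c\mid c\in\mathcal C\}$ has order type $\omega^\omega$.
\end{proposition}

\begin{proof}
Order $\mathcal C$ lexicographically. Send $c$ to $\omega^{c_1-2}+\dots+\omega^{c_r-2}$, where $c_1,\dots,c_r$ are its terms different from $1$. By the Cantor normal form, this is an order isomorphism from $\mathcal C$ onto $\omega^\omega$. So it suffices to show that $c<c'$ implies $\lambda_c<\lambda_{c'}$.

Let $n$ be the first index at which $c$ and $c'$ differ, so that $c'_n\geq c_n+1$, and put $z=1/\lambda_c$. Since $c$ is non-increasing, $\sum_{j>n}c_jz^j\leq z^nF_c(z)=z^n$. Hence
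\[
F_{c'}(z)>\sum_{j\leq n}c'_jz^j\geq\sum_{j\leq n}c_jz^j+z^n\geq F_c(z)=1,
\]
and so $1/\lambda_{c'}<z$.
\end{proof}

\section{Bounding the ordinal from below}\label{sec:below}

Let $f$ be as in Theorem~\ref{thm:maps}. It is birational, being the composition of $(x,y)\mapsto(x,yR(x))$ with a linear automorphism. We attach to it the sequence $c\in\mathcal C$ given by
\begin{equation}\label{eq:c}
c_j=1+\#\{i\mid\ell_i\geq j\}.
\end{equation}

\begin{proposition}\label{prop:rec}
The degrees $d_n=\deg f^n$ satisfy $d_n=1+\sum_{j=1}^nc_jd_{n-j}$ for all $n\geq0$.
\end{proposition}

\begin{proof}
Let $\alpha,\beta$ be algebraically independent over $\kk$, and let $K$ be an algebraic closure of $\kk(\alpha,\beta)$. Define $x_n,y_n\in K(t)$ by
\[
(x_0,y_0)=\bigl(t,\alpha(t-\beta)\bigr),\qquad y_{n+1}=y_nR(x_n),\qquad x_{n+1}=\theta x_n+y_{n+1}.
\]
The pair $(x_0,y_0)$ parametrises a generic line, which avoids the indeterminacy points of every $f^n$. So the map $[x_n:y_n:1]\colon\PP^1\to\PP^2$ has degree $d_n$.

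Fix $\tau\in\PP^1(K)$, let $v$ be the order of vanishing at $\tau$, and put $v^+=\max(v,0)$. If $\tau=\beta$, then by induction $x_n(\beta)=\theta^n\beta$ and $v(y_n)=1$ for all $n$, since $\theta^n\beta$ is neither a zero nor a pole of $R$.

Suppose that $\tau\neq\beta$. Call an index $n$ \emph{regular} if $v(x_n)\geq0=v(y_n)$, and \emph{polar} if $v(x_n)=v(y_n)<0$. The index $0$ is regular or polar. From $x_{n+1}=\theta x_n+y_{n+1}$ we see that
\begin{equation}\label{eq:exit}
\text{if $v(x_n)\geq0$ and $v(y_{n+1})\leq0$, then $n+1$ is regular or polar.}
\end{equation}
For a regular or polar index $n$, there are four cases.
\begin{enumerate}[(a)]
\item \emph{$n$ is polar.} As $R$ has a simple pole at infinity, $v(y_{n+1})=2v(x_n)<v(x_n)$. So $n+1$ is polar.

\item \emph{$n$ is regular and $x_n(\tau)$ is not a zero of $R$.} Then $v(y_{n+1})\leq0$, and $n+1$ is regular or polar by \eqref{eq:exit}.

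\item \emph{$n$ is regular and $s=v(x_n-a_i)>0$.} The function $R$ has a simple zero at $a_i$, and neither a zero nor a pole at $\theta^ja_i$ for $0<j<\ell_i$. By induction on $j$,
\[
v(y_{n+j})=s\quad\text{and}\quad v(x_{n+j}-\theta^ja_i)\geq s\qquad\text{for }1\leq j\leq\ell_i .
\]
Since $\theta^{\ell_i}a_i$ is a pole of $R$, we get $v(y_{n+\ell_i+1})\leq s-s=0$. So $n+\ell_i+1$ is regular or polar by \eqref{eq:exit}.

\item \emph{$n$ is regular and $v(x_n)>0$.} As $R$ has a simple zero at $0$, induction gives $v(x_{n+j})>0$ and $v(y_{n+j})=v(x_n)+\dots+v(x_{n+j-1})$ for all $j\geq1$.
\end{enumerate}
Starting from $0$, these rules cut the indices into consecutive blocks: single indices in cases (a) and (b), blocks $\{n,\dots,n+\ell_i\}$ in case (c), and possibly one final infinite block in case (d). The value $x_n(\tau)=a_i$ occurs only at the start of a block of type (c), and $x_n(\tau)=0$ occurs only in a block of type (d). Reading off $v(y_n)$ in each block, we obtain for all $n$ and all $\tau\neq\beta$
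\begin{equation}\label{eq:local}
v^+(y_n)=\sum_{j=1}^nv^+(x_{n-j})+\sum_{i=1}^m\;\sum_{j=1}^{\min(n,\ell_i)}v^+(x_{n-j}-a_i).
\end{equation}

The case analysis also shows that $x_n$ and $y_n$ have the same poles, with the same orders. Both are therefore rational functions of degree $d_n$, and take every value $d_n$ times. Now sum \eqref{eq:local} over all $\tau\neq\beta$. The omitted point $\beta$ is a simple zero of $y_n$ and is not a zero of any function on the right. The result is $d_n-1=\sum_{j=1}^nc_jd_{n-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
By Proposition~\ref{prop:rec},
\[
\sum_{n\geq0}d_nz^n=\frac1{1-z}\sum_{j\geq0}F_c(z)^j .
\]
All coefficients are non-negative, so for $0<z<1$ this series converges exactly when $F_c(z)<1$. Hence $\lambda(f)=\lambda_c$. Finally, for $\lambda>1$ we have $F_c(1/\lambda)=(m+1-\sum_i\lambda^{-\ell_i})/(\lambda-1)$, which gives the stated equation.
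\end{proof}

\begin{theorem}\label{thm:below}
If $\kk$ is infinite, then $\Lambda(\Bir_\kk(\PP^2))$ contains a subset of order type $\omega^\omega$.
\end{theorem}

\begin{proof}
Every $c\in\mathcal C$ has the form \eqref{eq:c}: take $m=c_1-1$ and $\ell_i=\#\{j\mid c_j>i\}$. Since $\kk$ is infinite, some $\theta\in\kk^*$ has order larger than all the $\ell_i$, possibly infinite. We then choose $a_1,\dots,a_m$ one after another, each outside a finite set, so that the $\theta^ja_i$ are distinct. The resulting map has $\lambda(f)=\lambda_c$, and Proposition~\ref{prop:lex} concludes the proof.
\end{proof}

If $X$ is rational over $\kk$, then $\Lambda(\Bir_\kk(X))=\Lambda(\Bir_\kk(\PP^2))$. Theorem~\ref{thm:main} thus follows from Theorems~\ref{thm:above} and~\ref{thm:below}.

\begin{remark}
Bot also shows that the Weyl spectrum, the set of spectral radii of elements of the groups $W(E_n)$, has type $\omega^\omega$. This can be recovered with one further citation. The Weyl spectrum lies in $\lambda(W)$, so its type is at most $\omega^\omega$. By \cite[\S\S1.4 and~2]{BC}, its closure contains $\Lambda(\Bir_{\mathbb C}(\PP^2))$. Taking the closure of a well ordered subset of $\R$ increases its type by at most one, so Theorem~\ref{thm:below} rules out any type below $\omega^\omega$.
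\end{remark}

\end{document}
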